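\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kx}{\mathbf{x}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
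\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{The obstruction module of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The independent sets of a matroid $M$ define a Stanley-Reisner ring $A_M$.
We decompose its obstruction module $T^2$ into explicit summands indexed by
pairs of flats of the dual matroid. This yields a presentation, minimal
generators and the annihilator, and it shows that $T^2$ is Cohen-Macaulay.
For each $i\geq 3$, we prove that $T^i$ vanishes exactly when $M$ has no
$U_{1,3}$ minor. The results hold over every field and answer two questions
of Q.~Wang.
\end{abstract}

\section{Introduction}\label{intro}

Let $k$ be a field and let $M$ be a matroid of rank $r$ on a finite set $E$.
The circuits of $M$ define the ideal
\[
I:=\langle \kx^C \mid C \text{ is a circuit of } M\rangle
\subseteq k[x_v\mid v\in E]=:P .
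\]
The quotient $A_M=P/I$ is the Stanley-Reisner ring of the complex of
independent sets. Thus $\Spec A_M$ is a union of $r$-dimensional coordinate
subspaces, one for each basis.

We write $T^i(M)$ for the cotangent cohomology $T^i(A_M/k,A_M)$, see
\cite{an,ls}. These are finitely generated, $\Z^E$-graded $A_M$-modules.
First order deformations of $A_M$ are classified by $T^1(M)$, and whether a
deformation extends to a larger base is decided by a class in $T^2(M)$.
In \cite[Section 20, (1) and (4)]{wa}, Wang raises the following two problems.
\begin{itemize}
\item Can a presentation, minimal generators and the annihilator of $T^2(M)$
be obtained from the flats of the dual matroid, for arbitrary $M$?
\item For higher $i$, is the class of matroids with $T^i(M)=0$ closed under
minors, and if so, does it have finitely many excluded minors?
\end{itemize}

Our main result, Theorem~\ref{main}, solves the first problem. The module
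$T^2(M)$ is a direct sum over pairs $(L,H)$ consisting of a line and a
hyperplane of the dual matroid. Each summand is the cokernel of a diagonal
map from $P$ to a sum of Stanley-Reisner rings of auxiliary matroids.
It follows that $T^2(M)$ is zero or Cohen-Macaulay of dimension $r-1$, and that
its annihilator is a squarefree monomial ideal determined by the cocircuits with
at least four elements (Theorem~\ref{cm}). In particular, obstructions of every
order are detected in codimension one, where the transversal singularities are
just unions of coordinate axes.

The second problem is solved in Theorem~\ref{higher}. For each $i\geq3$ there is
a single excluded minor, namely $U_{1,3}$. So the vanishing of any one of these
modules forces $A_M$ to be a complete intersection. A matroid on six elements,
introduced as Example~\ref{run}, accompanies the arguments.

For an arbitrary simplicial complex, Altmann and Christophersen \cite{ac}
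expressed the graded pieces of $T^1$ and $T^2$ as relative cohomology groups.
Our Lemma~\ref{rel} is a version of their description that uses only the minimal
generators of $I$. For matroids, $T^1$ was computed by Bitsch and
Constantinescu \cite{bc}. Constantinescu, Klein, Nguyen, Singh and Venturello
\cite{ck} computed the graded pieces of $T^2$ for uniform matroids and proved
vanishing in corank at most two. Wang \cite{wa} relates $T^2$ to the dual flats
and studies cup products and higher obstructions. What we add for $T^2$ is the
module structure; we claim no novelty for the dimensions of the graded pieces or
for the criterion for $T^2=0$. The higher $T^i$ of Stanley-Reisner rings are
studied by Ilten, Meazzini and Petracci \cite{imp}. In characteristic zero, the
$T^i$ of a union of coordinate axes can be read off from the work of Altmann and
Stevens \cite{as}. In Section~\ref{high} we prove the non-vanishing we need by an
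argument valid in all characteristics.

\section{The module $T^2$ in terms of the dual flats}\label{flats}

\begin{nota}
Our reference for matroids is \cite{ox}. Let $N$ be the dual of $M$, of rank
$c=|E|-r$. The rank function $\rk$, the closure $\cl$ and the words
\emph{flat}, \emph{hyperplane} and \emph{spanning} always refer to $N$.
A \emph{line} is a flat of rank two. The independent sets of $M$ are called
\emph{faces}. Thus $f$ is a face if and only if $E\setminus f$ spans, and the
circuits of $M$ are the complements of the hyperplanes. We put $A=A_M$ and write
$1_S\in\Z^E$ for the indicator vector of $S\subseteq E$.
\end{nota}

For $S\subseteq E$ we define
\[
I_S:=\langle \kx^u\mid u\subseteq S,\ \rk(S\setminus u)<\rk S\rangle
\subseteq P .
\]
Its minimal generators correspond to the cocircuits of the restriction $N|S$.
In particular $I=I_E$.

\begin{example}\label{run}
Let $N$ be given by six points in the plane lying on two disjoint three-point
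lines $Y=\{y_1,y_2,y_3\}$ and $Z=\{z_1,z_2,z_3\}$. The remaining lines are the
nine pairs $\{y_i,z_j\}$. Here $r=c=3$, and
\[
I=\langle y_1y_2y_3,\ z_1z_2z_3,\ y_iy_{i'}z_jz_{j'}
\mid i<i',\ j<j'\rangle .
\]
Moreover, $I_Y=\langle y_1y_2,y_1y_3,y_2y_3\rangle$ and
$I_{\{y_1,z_1\}}=\langle y_1,z_1\rangle$.
\end{example}

Let $R$ be the kernel of the map $\bigoplus_H Pe_H\to I$,
$e_H\mapsto\kx^{E\setminus H}$, where $H$ runs through the hyperplanes.
Let $R_0\subseteq R$ be generated by the Koszul relations. Then, by \cite{ls},
\[
T^2(M)=\coker\Big(\Hom_P\big(\textstyle\bigoplus_H Pe_H,\,A\big)
\longrightarrow\Hom_P(R/R_0,A)\Big).
\]
We compute this with the Taylor resolution $\mathbb T_\bullet$ of $I$, see
\cite[Exercise 17.11]{ei}. It has one generator for each non-empty set $\sigma$
of hyperplanes, of homological degree $|\sigma|-1$ and multidegree
$1_{E\setminus\cap\sigma}$. Here $\cap\sigma$ is the intersection of the members
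of $\sigma$. The module $\Hom_P(R,A)$ consists of the $1$-cocycles of
$\Hom_P(\mathbb T_\bullet,A)$.

Fix a degree $\gamma\in\Z^E$. The complex $\Hom_P(\mathbb T_\bullet,A)_\gamma$ is
zero unless all entries of $\gamma$ are at least $-1$, so we assume this. Put
\[
a:=\{v\mid\gamma_v>0\},\qquad b:=\{v\mid\gamma_v=-1\}.
\]
We attach to $\gamma$ three simplicial complexes whose vertices are hyperplanes:
\begin{align*}
\Sigma&:=\{\sigma\mid (\cap\sigma\setminus a)\cup b\text{ spans}\},\\
\Sigma'&:=\{\sigma\in\Sigma\mid\text{every }H\in\sigma\text{ meets }b\},\\
\Sigma_0&:=\{\sigma\in\Sigma\mid\cap\sigma\text{ meets }b\}.
\end{align*}
We have $\Sigma_0\subseteq\Sigma'$, and these two complexes have the same
vertices.

\begin{lemma}\label{rel}
The space $\Hom_P(R/R_0,A)_\gamma$ is the space of relative simplicial
$1$-cocycles of $(\Sigma,\Sigma')$ with values in $k$. Hence
$T^2(M)_\gamma=H^1(\Sigma,\Sigma';k)$.
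\end{lemma}

\begin{proof}
A homomorphism of degree $\gamma$ sends the generator belonging to $\sigma$ to a
scalar $\mu(\sigma)$ times the monomial with exponent
$\gamma+1_{E\setminus\cap\sigma}$. This exponent is non-negative exactly when
$\cap\sigma$ misses $b$. In that case its zero entries form the set
$(\cap\sigma\setminus a)\cup b$, so the monomial is non-zero in $A$ exactly when
$\sigma\in\Sigma$. Therefore $\Hom_P(\mathbb T_\bullet,A)_\gamma$ is the cochain
complex of the pair $(\Sigma,\Sigma_0)$.

Let $\mu$ be a $1$-cocycle of this pair and let $\{H,H'\}$ be an edge in
$\Sigma\setminus\Sigma_0$. The Koszul relation of $H$ and $H'$ is sent to
$\pm\mu(H,H')$ times the monomial with exponent
$\gamma+1_{E\setminus H}+1_{E\setminus H'}$. Thus $\mu$ kills $R_0$ if and only if
\begin{equation}\label{koszul}
\mu(H,H')=0\quad\text{whenever}\quad
\big((H\cap H')\setminus a\big)\cup\big(b\cap(H\cup H')\big)\text{ spans.}
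\end{equation}
If $H$ misses $b$, then the set in \eqref{koszul} lies in $H'$ and does not span.
So \eqref{koszul} concerns only edges of $\Sigma'$. It remains to see that it
forces $\mu$ to vanish on all of them.

Take an edge $\{H,H'\}$ in $\Sigma'\setminus\Sigma_0$. Choose $v\in b\cap H$ and
$v'\in b\cap H'$, and put $S=(H\cap H')\setminus a$. Since $v\notin H'$ and
$v'\notin H$, the pair $\{v,v'\}$ is independent in $N/S$. Since $S\cup b$ spans,
it extends to a basis $B\subseteq b$ of $N/S$. Consider the hyperplanes
\[
H_1=\cl\big(S\cup(B\setminus v')\big),\qquad
H_2=\cl\big(S\cup(B\setminus v)\big).
\]
All of $H,H_1,H_2,H'$ contain $S$, so they form a simplex of $\Sigma$. Hence
\[
\mu(H,H')=\mu(H,H_1)+\mu(H_1,H_2)+\mu(H_2,H').
\]
The outer terms vanish because $v\in H\cap H_1$ and $v'\in H_2\cap H'$.
The middle term vanishes by \eqref{koszul}, because $S\cup B$ spans.
\end{proof}

\begin{definition}\label{pair}
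A line $L$ and a hyperplane $H$ form an \emph{admissible pair} if
$\rk(L\setminus H)=2$. For such a pair we put
\[
\cG(L,H):=\{G\subseteq H\mid G\text{ is a flat of rank }c-2
\text{ and }G\cup L\text{ spans}\}.
\]
For $a\subseteq E$, let $\cG_a(L,H)$ consist of those $G\in\cG(L,H)$ with
$G=\cl(G\setminus a)$.
\end{definition}

The members of $\cG(L,H)$ are the closures of those bases of $N/L$ that lie in
$H$. Such bases exist because $H\cup L$ spans.

\begin{proposition}\label{pieces}
We have $T^2(M)_\gamma=0$ unless $\rk b=2$. If $\rk b=2$ and $L=\cl(b)$, then
\[
T^2(M)_\gamma\;\simeq\;\bigoplus_{H\cap b=\emptyset}
k^{\cG_a(L,H)}\big/\,\text{\rm constants}.
\]
The basis vector indexed by $H$ and $G\in\cG_a(L,H)$ is represented by the cocycle
$\mu_{H,G}$ with $\mu_{H,G}(H,H')=1$ whenever $H\cap H'=G$, and with value zero on
all other edges.
\end{proposition}

\begin{proof}
Let $\cF$ be the set of flats $\cl(B)$, where $B\subseteq E\setminus(a\cup b)$ is a
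basis of $N/b$. These flats have rank $c-\rk b$. The complex $\Sigma$ is the union
of the full simplices
\[
\Sigma_F:=\{\sigma\mid F\subseteq\cap\sigma\},\qquad F\in\cF .
\]
If $\rk b\leq1$, then $\Sigma$ has no edges and we are done. Assume $\rk b\geq2$.
We will use twice that a flat of rank at most $c-2$ lies in some hyperplane
meeting $b$.

\smallskip\noindent
\emph{Step 1. Description of the cocycles.}
Each $\Sigma_F$ has a vertex in $\Sigma'$. So on $\Sigma_F$ a relative cocycle has
the form
\[
\mu(H,H')=\lambda_F(H)-\lambda_F(H')
\]
for a unique function $\lambda_F$ that vanishes on the hyperplanes meeting $b$.
We claim that a family $(\lambda_F)_{F\in\cF}$ of such functions comes from a
cocycle on $\Sigma$ if and only if
\begin{equation}\label{glue}
\lambda_F(H)=\lambda_{F'}(H)\quad\text{whenever}\quad
\cl(F\cup F')\subsetneq H .
\end{equation}
If $\mu$ exists and $\cl(F\cup F')\subsetneq H$, choose a hyperplane
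$H''\supseteq F\cup F'$ meeting $b$. Then both sides of \eqref{glue} equal
$\mu(H,H'')$. Conversely, if $\{H,H'\}$ is a common edge of $\Sigma_F$ and
$\Sigma_{F'}$, then $\cl(F\cup F')$ is properly contained in both $H$ and $H'$.
Thus \eqref{glue} makes $\mu(H,H')$ well defined. This proves the claim.
The coboundaries are the families for which $\lambda_F(H)$ does not depend on $F$.

\smallskip\noindent
\emph{Step 2. The case $\rk b\geq3$.}
Let $H$ miss $b$. Any two bases of $N/b$ inside $H\setminus a$ are connected by
single exchanges inside $H\setminus a$. Two consecutive bases together have rank
at most $c-\rk b+1\leq c-2$. By \eqref{glue}, the value $\lambda_F(H)$ is
independent of $F$. So every cocycle is a coboundary.

\smallskip\noindent
\emph{Step 3. The case $\rk b=2$.}
For $H$ missing $b$, the members of $\cF$ inside $H$ are exactly those of
$\cG_a(L,H)$. Two different ones span $H$, so \eqref{glue} is no condition.
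The cocycles therefore form the space $\bigoplus_H k^{\cG_a(L,H)}$, and the
coboundaries are the constants in each summand. The family whose only non-zero
value is $\lambda_G(H)=1$ gives $\mu_{H,G}$.
\end{proof}

The formula for $\mu_{H,G}$ does not involve $\gamma$. This allows us to assemble
the graded pieces.

\begin{theorem}\label{main}
For every matroid $M$ and every field $k$, there is an isomorphism of
$\Z^E$-graded $P$-modules
\[
T^2(M)\;\simeq\;\bigoplus_{(L,H)\text{ \rm admissible}}T_{L,H},\qquad
T_{L,H}:=\coker\Big(P\longrightarrow
\bigoplus_{G\in\cG(L,H)}P/(I_{L\setminus H}+I_G)\Big).
\]
Here the map is the diagonal one, and the generators of $T_{L,H}$ are placed in
degree $-1_{L\setminus H}$.

In other words, $T^2(M)$ is generated by classes $\varphi_{L,H,G}$ with
$G\in\cG(L,H)$, subject only to the relations
\[
\sum_{G\in\cG(L,H)}\varphi_{L,H,G}=0\qquad\text{and}\qquad
\kx^D\,\varphi_{L,H,G}=0,
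\]
where $D$ runs through the cocircuits of $N|(L\setminus H)$ and of $N|G$.
Omitting one $G$ for each pair $(L,H)$ leaves a minimal system of generators.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{pieces} in degree $-1_{L\setminus H}$, and let
$\varphi_{L,H,G}\in\Hom_P(R/R_0,A)$ be the homomorphism given by $\mu_{H,G}$.
The sum of these over all $G$ is a coboundary.

Let $\mathbf u\in\N^E$ have support $u$, and put
$\gamma=\mathbf u-1_{L\setminus H}$. For this degree we have
$b=(L\setminus H)\setminus u$ and $G\setminus a=G\setminus u$. The cocycle of
$\kx^{\mathbf u}\varphi_{L,H,G}$ has the same coefficients as $\mu_{H,G}$ on the
edges that still belong to $\Sigma$. An edge $\{H,H'\}$ with $H\cap H'=G$ does so
if and only if $(G\setminus u)\cup b$ spans. Since $\rk G=c-2$ and $\rk b\leq2$,
this means
\[
\rk b=2\quad\text{and}\quad\rk(G\setminus u)=\rk G,
\]
that is, $\kx^{\mathbf u}\notin I_{L\setminus H}+I_G$. Thus
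$\kx^{\mathbf u}\varphi_{L,H,G}$ is zero if
$\kx^{\mathbf u}\in I_{L\setminus H}+I_G$, and otherwise it is the cocycle
$\mu_{H,G}$ of degree $\gamma$. We obtain a graded homomorphism
$\Phi:\bigoplus T_{L,H}\to T^2(M)$.

Now fix $\gamma$. A summand $T_{L,H}$ can be non-zero in degree $\gamma$ only if
all entries of $\gamma$ are at least $-1$, $b\subseteq L\setminus H$ and $\rk b=2$.
Then $L=\cl(b)$ and $H$ misses $b$. Conversely, if $\rk b=2$, then each hyperplane
$H$ missing $b$ forms an admissible pair with $L=\cl(b)$, and $(T_{L,H})_\gamma$ is
$k^{\cG_a(L,H)}$ modulo the constants. By Proposition~\ref{pieces}, the map $\Phi$
is bijective in every degree.

Finally, the ideals $I_{L\setminus H}+I_G$ are generated by non-constant monomials.
Hence $T_{L,H}\otimes_Pk$ is $k^{\cG(L,H)}$ modulo the constants, which gives the
last statement.
\end{proof}

\noindent{\bf Example \ref{run}.2} (continued)
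Here the hyperplanes are the lines, and $\cG(L,H)$ is the set of points of
$H\setminus L$. The pair $(Y,Z)$ gives the summand
\[
T_{Y,Z}=\coker\Big(P\longrightarrow\bigoplus_{j=1}^3
P/\langle y_1y_2,y_1y_3,y_2y_3,z_j\rangle\Big)
\]
with two generators, and $T_{Z,Y}$ is similar. Each of the $36$ ordered pairs of
disjoint two-point lines gives a cyclic summand such as
$P/\langle y_1,z_1,y_2,z_2\rangle$. All other admissible pairs have
$|\cG(L,H)|=1$ and contribute nothing. So $T^2(M)$ needs exactly $40$ generators.

\section{Localization and reduction to rank one}\label{loc}

For a face $f$, let $\A^f\subseteq\Spec A_M$ be the coordinate subspace with ideal
$\fp_f=\langle x_v\mid v\notin f\rangle$. The annihilator of $T^i(M)$ is a monomial
ideal, so the support of $T^i(M)$ is a union of such subspaces. The next lemma is
the usual passage to links, cf.\ \cite[Section 4]{ac} and \cite{imp}.

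\begin{lemma}\label{link}
Let $i\geq1$. The subspace $\A^f$ lies in the support of $T^i(M)$ if and only if
$T^i(M/f)\neq0$.
\end{lemma}

\begin{proof}
The first condition says that $T^i(M)$ stays non-zero after inverting $\kx^f$.
Inverting $\kx^f$ turns $A_M$ into $A_{M/f}\otimes_k k[x_v^{\pm1}\mid v\in f]$.
For $i\geq1$, the formation of $T^i$ commutes with localization and with tensoring
by a smooth $k$-algebra.
\end{proof}

A \emph{ridge} is a face $f$ with $r-1$ elements. Then $M/f$ has rank one, and its
non-loops form a cocircuit $D_f$ of $M$. With $m=|D_f|$, the ring $A_{M/f}$ is
\[
C_m:=k[x_1,\dots,x_m]/\langle x_sx_t\mid s\neq t\rangle ,
\]
the ring of the $m$ coordinate axes. If a cocircuit $D$ of $M$ misses a face $g$,
extend $g$ to a maximal face $f$ inside $E\setminus D$. This is a ridge with
$D_f=D$. Hence
\[
X_m:=\{g\mid g\text{ is a face missing some cocircuit of $M$ of size}\geq m\}
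\]
is the subcomplex generated by the ridges $f$ with $|D_f|\geq m$.

Theorem~\ref{main} shows that $T^2$ of $C_m$ is non-zero exactly for $m\geq4$.
Indeed, for $m\leq3$ we have $c\leq2$, so each $\cG(L,H)$ has one element.
For $m\geq4$ we have $N=U_{m-1,m}$. A two-element set $L$ and its complement $H$
then form an admissible pair with $|\cG(L,H)|=m-2\geq2$.

\begin{theorem}\label{cm}
The module $T^2(M)$ is zero or Cohen-Macaulay of dimension $r-1$. Its associated
primes are the $\fp_f$ for the ridges $f$ with $|D_f|\geq4$. Its annihilator in
$P$ is their intersection, i.e., the Stanley-Reisner ideal of $X_4$.
\end{theorem}

\begin{proof}
Fix an admissible pair $(L,H)$. Put $J_G=I_{L\setminus H}+I_G$ and
$J=\bigcap_G J_G$, so that there is an exact sequence
\begin{equation}\label{ses}
0\longrightarrow P/J\longrightarrow\bigoplus_{G\in\cG(L,H)}P/J_G
\longrightarrow T_{L,H}\longrightarrow0 .
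\end{equation}
A monomial lies outside $J_G$ if and only if its support misses a set $B\cup B'$,
where $B$ is a basis of $N|(L\setminus H)$ and $B'$ is a basis of $N|G$. Likewise,
it lies outside $J$ if and only if its support misses a set $B\cup B'$, where $B$
is as before and $B'$ is a basis of $N/L$ inside $H$.

In both cases the sets $B\cup B'$ are the bases of a matroid of rank $c$ on $E$.
So $P/J_G$ and $P/J$ are Stanley-Reisner rings of matroids of rank $r$. Such rings
are Cohen-Macaulay of dimension $r$ over every field, because matroid complexes
are shellable \cite{bj}. By \eqref{ses}, the depth of $T_{L,H}$ is at least $r-1$.

Each basis of $N/L$ inside $H$ spans exactly one $G\in\cG(L,H)$. Thus the minimal
primes of the radical ideal $J$ are the disjoint union of those of the radical
ideals $J_G$. The first map in \eqref{ses} is therefore an isomorphism at each of
these primes, and $\dim T_{L,H}\leq r-1$. This proves the first statement.

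A monomial $\kx^{\mathbf u}$ kills $T_{L,H}$ if and only if it lies outside $J_G$
for at most one $G$. This condition depends only on the support of $\mathbf u$.
Hence the annihilators of $T_{L,H}$ and of $T^2(M)$ are radical.

By the first statement, the associated primes of $T^2(M)$ are its minimal primes,
and they have the form $\fp_f$ for ridges $f$. By Lemma~\ref{link}, the ridges that
occur are those with $|D_f|\geq4$.
\end{proof}

\begin{corollary}\label{obstr}
Let $\Lambda'\to\Lambda$ be a surjection of Artinian local $k$-algebras with
residue field $k$ and with one-dimensional kernel. A flat deformation of $A_M$ over
$\Lambda$ extends to $\Lambda'$ if and only if its localization at $\fp_f$ extends
for every ridge $f$ with $|D_f|\geq4$.
\end{corollary}

\begin{proof}
An extension exists if and only if the obstruction class in $T^2(M)$ is zero, and
this class is compatible with localization \cite{ls}. A finitely generated module
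embeds into the product of its localizations at its associated primes.
\end{proof}

\noindent{\bf Example \ref{run}.3} (continued)
All $15$ pairs are ridges. We have $|D_f|=4$ for the nine pairs $\{y_i,z_j\}$ and
$|D_f|=3$ for the other six. So $X_4$ is the graph $K_{3,3}$, and the annihilator
of $T^2(M)$ is $I_Y+I_Z$. At each of the nine associated primes, $T^2(M)$ has
length $6$. The summands $T_{Y,Z}$ and $T_{Z,Y}$ contribute $1$ each, and so do
four of the cyclic summands.

\section{Higher cotangent cohomology}\label{high}

Again the main work concerns the coordinate axes.

\begin{proposition}\label{axes}
Over every field, $T^i(C_n/k,C_n)\neq0$ for all $n\geq3$ and all $i\geq3$.
\end{proposition}

\begin{proof}
Put $B=C_{n-1}$, with graded maximal ideal $\fm$. For this proof, let
\[
A:=C_n=B[x]/x\fm B[x],\qquad \fn:=xA=x\,k[x].
\]
We grade everything by the exponent of $x$, so that $B$ sits in degree zero.
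The modules $T^j(B/k,A)$ live in non-negative degrees. The Jacobi-Zariski sequence
of $k\to B\to A$ thus gives
\[
T^i(A/k,A)_{-1}\simeq T^i(A/B,A)_{-1}.
\]
We abbreviate $T^j(A/B,V)$ to $T^j(V)$.

Choose a graded simplicial resolution $Q_\bullet\to A$ by polynomial $B$-algebras,
each in finitely many variables of positive degree. Then $T^j(V)$ is the
cohomology of $\Der_B(Q_\bullet,V)$. The degree one part of $Q_\bullet$ is a free
resolution of the $B$-module $kx\simeq k$. If $V$ is concentrated in degree zero,
then a derivation of degree $-1$ is just a $B$-linear map on this part. Hence
\[
T^j(B)_{-1}=\Ext^j_B(k,B),\qquad
T^j(k)_{-1}=\Ext^j_B(k,k)=\Theta_j^{\,*},
\]
where $\Theta$ denotes the algebra $\Tor^B(k,k)$.

\smallskip\noindent
\emph{Step 1. The map $\Ext^j_B(k,B)\to\Ext^j_B(k,k)$ is zero.}
We have $\fm=\bigoplus_s x_sB$, and the annihilator of $x_s$ is
$\bigoplus_{t\neq s}x_tB$. So $k$ has a free resolution with basis elements $e_w$,
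where $w$ is a word in $1,\dots,n-1$ without two equal adjacent letters, and with
$d(e_{ws})=x_se_w$. Since $n-1\geq2$, each word $w$ can be extended by some letter
$s$. A cocycle $\psi$ with values in $B$ satisfies $x_s\psi(e_w)=0$, and so
$\psi(e_w)\in\fm$.

\smallskip\noindent
\emph{Step 2. The map $T^{j+1}(\fn)_{-1}\to T^{j+1}(A)_{-1}$ is injective.}
Reduction modulo $\fm$ maps the first of the exact sequences
\[
0\to\fn\to A\to B\to0,\qquad 0\to\fn\to k[x]\to k\to0
\]
to the second, and it is the identity on $\fn$. So the connecting map of the first
sequence factors through $T^j(B)\to T^j(k)$. In degree $-1$ it vanishes by Step~1.

\smallskip\noindent
\emph{Step 3. If $\lambda\in\Theta_j^{\,*}$ lifts to $T^j(k[x])_{-1}$, then
$\lambda(ee')=0$ for all $e,e'\in\Theta$ of positive degrees adding up to $j$.}
Put $\bar Q=Q_\bullet\otimes_Bk$, with augmentation $\varepsilon:\bar Q\to k[x]$.
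Its homotopy algebra is
\[
\pi_*\bar Q=\Tor^B(A,k)=k\oplus\bigoplus_{d\geq1}x^d\,\Theta .
\]
In particular,
\begin{equation}\label{prod}
(xe)\cdot(xe')=x\cdot(x\,ee').
\end{equation}
Let $\Omega=\Omega_{\bar Q/k}\otimes_{\bar Q}k[x]$, and let $d:\bar Q\to\Omega$ be
the universal derivation. In each simplicial degree it satisfies
$d(gh)=\varepsilon(g)\,dh+\varepsilon(h)\,dg$. A homotopy class of positive degree
has a representative all of whose faces vanish, and $\varepsilon$ kills this
representative and its degeneracies. Now apply $d$ to the shuffle products in
\eqref{prod}. The left side gives $0$, and the right side gives
$x\cdot d_*(x\,ee')$. So $d_*(x\,ee')$ is a torsion element of the $k[x]$-module
$\pi_j\Omega$.

A lift of $\lambda$ is a class in $H^j(\Hom_{k[x]}(\Omega,k[x]))$. It induces a
$k[x]$-linear map $\theta:\pi_j\Omega\to k[x]$ with
$\lambda(e'')=\theta(d_*(xe''))$ for $e''\in\Theta_j$. This map kills torsion
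elements, so $\lambda(ee')=0$.

\smallskip\noindent
\emph{Step 4. For each $j\geq2$, some product $ee'\in\Theta_j$ as in Step 3 is
non-zero.}
The hypersurface ring $C_2$ is an algebra retract of $B$. Hence
$\Tor^{C_2}(k,k)$ is a subalgebra of $\Theta$. By Tate \cite{ta}, it is the tensor
product of an exterior algebra on two classes $e_1,e_2$ of degree one and a divided
power algebra on a class $g$ of degree two. For $l\geq1$, take
$e_1\cdot(e_2\,g^{(l-1)})$ if $j=2l$, and $e_1\cdot g^{(l)}$ if $j=2l+1$.

\smallskip
Let $j=i-1\geq2$. By Steps~3 and~4, the map $T^j(k[x])_{-1}\to T^j(k)_{-1}$ is not
surjective. Hence $T^i(\fn)_{-1}\neq0$, and Step~2 gives $T^i(A)_{-1}\neq0$.
\end{proof}

\begin{theorem}\label{higher}
Let $k$ be any field and fix $i\geq3$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $T^i(M)=0$.
\item[\rm(ii)] Every cocircuit of $M$ has at most two elements.
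\item[\rm(iii)] $M$ has no minor isomorphic to $U_{1,3}$.
\item[\rm(iv)] $A_M$ is a complete intersection.
\end{enumerate}
For arbitrary $M$, the support of $T^i(M)$ is the union of the $\A^f$ with
$f\in X_3$.
\end{theorem}

\begin{proof}
If $M$ has a cocircuit $D$ with $|D|\geq m$, choose a ridge $f$ with $D_f=D$.
Restricting $M/f$ to $m$ elements of $D$ gives $U_{1,m}$. Conversely, a cocircuit
of a minor is contained in a cocircuit of $M$. So $M$ has a $U_{1,m}$ minor if and
only if it has a cocircuit of size at least $m$. For $m=3$ this is the equivalence
of (ii) and (iii).

If $f$ is a ridge with $|D_f|\geq3$, then $\A^f$ lies in the support of $T^i(M)$ by
Lemma~\ref{link} and Proposition~\ref{axes}. Hence (i) implies (ii).

Assume (ii). Then the simplification of $N$ has no circuits, so $N$ is a direct sum
of loops and parallel classes. Dually, the circuits of $M$ are pairwise disjoint.
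Thus $I$ is generated by a regular sequence, which is (iv). For a complete
intersection, $T^j$ vanishes for all $j\geq2$, see \cite{an}. So (iv) implies (i).

Finally, the cocircuits of $M/f$ are the cocircuits of $M$ that miss $f$.
The description of the support follows from Lemma~\ref{link} and the equivalence of
(i) and (ii) for $M/f$.
\end{proof}

\begin{remark}
For comparison, Theorem~\ref{cm} shows that the only excluded minor for the
condition $T^2(M)=0$ is $U_{1,4}$. Thus the class of matroids with $T^i(M)=0$
shrinks between $i=2$ and $i=3$, and it is constant afterwards.
\end{remark}

\section{Examples}\label{ex}

\begin{example}\label{uniform}
Let $M=U_{r,n}$ with $r\geq1$ and $c=n-r\geq3$. An admissible pair consists of a
two-element set $L$ and a disjoint set $H$ with $c-1$ elements. The members of
$\cG(L,H)$ are the sets $H\setminus g$ with $g\in H$, and
$\varphi_{L,H,H\setminus g}$ is killed by the variables in $L\cup(H\setminus g)$.
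Multiplying the sum relation by $x_g$ shows that it is killed by $x_g$, too. Hence
\[
T^2(U_{r,n})\;\simeq\;\bigoplus_{(L,H)}
\big(P/\langle x_v\mid v\in L\cup H\rangle\big)^{\,c-2},
\]
with the generators of each summand in degree $-1_L$. The dimensions of the graded
pieces were first computed in \cite{ck}.
\end{example}

\begin{example}\label{plane}
Let $N$ be a projective plane of order $q$, and put $n=q^2+q+1$. Any two distinct
lines form an admissible pair, and $|\cG(L,H)|=q$. So $T^2(M)$ has exactly
$n(n-1)(q-1)$ minimal generators, all of total degree $-q$.

For the Fano plane, the $42$ summands are cyclic. The summand of $(L,H)$ is the
quotient of $P$ by the four variables in the symmetric difference of $L$ and $H$.
Each of the seven four-element circuits of $N$ occurs six times.
\end{example}

\noindent{\bf Example \ref{run}.4} (finished)
Here $X_3$ is the complete graph on six vertices. So for every $i\geq3$ the support
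of $T^i(M)$ consists of all $15$ coordinate planes. By Corollary~\ref{obstr}, only
the generic points of the nine planes $\A^{\{y_i,z_j\}}$ are needed to decide
whether a given deformation extends.

\end{document}
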